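\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\swapnumbers

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Generalized Edgeworth expansions by regeneration]{A short proof of the generalized Edgeworth expansions for integer-valued functionals of elliptic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
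We give a short and self-contained proof of the theorem of Dolgopyat and Hafouta which expands $\bbP(S_N=k)$ to all orders when $S_N=\sum_{n=1}^N f_n(X_n)$ is a sum of uniformly bounded integer-valued functions of a uniformly elliptic inhomogeneous Markov chain. The proof rests on one upper bound, obtained by induction on $N$ from the last regeneration time of the chain. It uses only the lower half of the ellipticity condition, and it identifies the expansion as the Gram--Charlier series of $S_N$ on each residue class modulo a fixed integer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider sums $S_N=\sum_{n=1}^N f_n(X_n)$, where the transition probabilities of the Markov chain $(X_n)$ may change with time, and the functions $f_n$ are integer-valued and uniformly bounded. Throughout the paper we write
\[
a_N=\bbE[S_N],\quad \sig_N^2=\Var(S_N),\quad k_N=\frac{k-a_N}{\sig_N},\quad \fg(u)=\frac{e^{-u^2/2}}{\sqrt{2\pi}},
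\]
and we suppose that $\sig_N\to\infty$.

The central limit theorem for inhomogeneous chains goes back to Dobrushin \cite{Dob}. Local limit theorems were proved by Prokhorov \cite{Prok} for independent summands and by Nagaev \cite{Nag57} for homogeneous chains. For inhomogeneous chains, see the early work of Statulevi\v{c}ius \cite{Stat}, the monograph of Dolgopyat and Sarig \cite{DS}, and \cite{MPP}. Expansions in the non-lattice case are studied in \cite{DHBE} and, under a one-sided ellipticity condition, in \cite{HPW}. In the lattice case the natural refinement of the local limit theorem is the following.

\begin{definition}\label{DefEdge}
The \emph{classical Edgeworth expansion} of order $r$ holds if
\[
\sup_{k\in\bbZ}\Big|\bbP(S_N=k)-\sum_{b=1}^r\frac{P_{b,N}(k_N)}{\sig_N^b}\,\fg(k_N)\Big|=o(\sig_N^{-r})
\]
for some polynomials $P_{b,N}$ whose degrees and coefficients stay bounded as $N\to\infty$.
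\end{definition}

This can fail, because $S_N$ may favor some residue classes over others. Dolgopyat and Hafouta discovered that an expansion of every order always exists once the terms are allowed to carry periodic factors $e^{2\pi iak/J}$. They proved this first for independent summands \cite[Theorem 2.1]{DHind} and then for uniformly elliptic chains \cite[Theorem 4]{DH}.

The difficulty is to expand the characteristic function near a nonzero resonant point, where it may vanish. The proof in \cite{DH} distinguishes cases according to how far the summands are from being constant modulo an integer. In the hard case it conditions on the chain at $O(\ln\sig_N)$ exceptional times and applies a sequential complex Perron--Frobenius theorem to the conditioned chain. It then compares conditional and unconditional means and variances, and estimates conditional cumulants through several block decompositions. The expansion near $0$ is imported from \cite{DHBE}. We know of no other proof in the Markov case.

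\subsection{Our results}
We reprove both parts of \cite[Theorem 4]{DH} without any of these tools; see Theorem \ref{Main}. The point is that an \emph{upper bound} suffices. For $t$ in a fixed grid containing the resonant points, and for small complex $z$, we show that
\begin{equation}\label{KeyIntro}
\Big|\,e^{-z^2\sig_N^2/2}\,\bbE\big[e^{itS_N+z(S_N-a_N)}\big]\Big|\le e^{A\sig_N^2|z|^3}.
\end{equation}
Thus the entire function inside the absolute value is bounded for $|z|$ of order $\sig_N^{-2/3}$, a scale much larger than the Gaussian scale $\sig_N^{-1}$. By Cauchy's estimates, its Taylor series is the required expansion. No logarithm is taken, so zeros cause no trouble, and $t=0$ is treated together with the other resonant points.

We prove \eqref{KeyIntro} by cutting the sum at the last regeneration time before $N$. An elementary inequality for the cosine removes $t$ from the last piece. The terms of order $z^2$ then cancel on average by the law of total variance, and the terms of order $|z|^3$ add up to $O(\sig_N^2|z|^3)$.

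Several ingredients are classical. Regeneration goes back to Doeblin, Athreya and Ney \cite{AN} and Nummelin \cite{Num}, and it was used for refined limit theorems for homogeneous chains in \cite{Bolt,Mal}. Our hypothesis \eqref{Lower} is the lower $\psi$-mixing condition of \cite{Brad,MPP}. The variance comparison in Lemma \ref{LemVar} is known in greater generality \cite{SV,Pel}. The product bound \eqref{Product} is a form of an inequality of Nagaev \cite{Nag61}; see \cite[Proposition 10]{MPP}, and \cite{HPW} for a proof by splitting the transition kernels. The symmetrization that follows it is as in \cite{Roz} and \cite[Lemma 3.4]{DHind}. Hermite expansions are standard \cite{Pet}, and dividing by the Gaussian transform on a complex domain is the point of view of mod-Gaussian convergence \cite{FMN}. What we believe to be new is the bound \eqref{KeyIntro}, its inductive proof, and its use at the resonant points. All the lemmas are proved below, and no result from the papers just cited is needed.

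\section{Main results}

\subsection{The ellipticity condition}
Let $\mu_n$ be the law of $X_n$, and let $\Pi_n$ be the transition kernel from time $n$ to time $n+1$. The hypothesis of \cite{DH} is that, for some $C>1$,
\begin{equation}\label{Elliptic}
C^{-1}\mu_{n+1}\le \Pi_n(x,\cdot)\le C\mu_{n+1}\qquad\text{for all $n$ and $\mu_n$-a.e. $x$.}
\end{equation}
We assume only that, for some $\ve\in(0,1)$,
\begin{equation}\label{Lower}
\Pi_n(x,\cdot)\ge\ve\mu_{n+1}\qquad\text{for all $n$ and $\mu_n$-a.e. $x$.}
\end{equation}
Under \eqref{Elliptic} one can take $\ve=1/C$.

\subsection{Generalized expansions}
Put $Y_n=f_n(X_n)$ and $K=\sup_n\|Y_n\|_{L^\infty}$. Since $\sig_N\to\infty$, $K$ is a positive integer. Let
\[
J=\lcm(1,2,\dots,2K),\qquad
M_N=\min_{2\le h\le 2K}\sum_{n=1}^N\bbP\big(Y_n\not\equiv m_n(h)\bmod h\big),
\]
where $m_n(h)$ is a most probable residue of $Y_n$ modulo $h$. The Hermite polynomials $H_j$ are defined by $e^{wx-w^2/2}=\sum_{j\ge0}H_j(x)w^j/j!$. With $W_N=(S_N-a_N)/\sig_N$, for $0\le a<J$, $j\ge0$ and $b\ge1$ set
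\begin{equation}\label{DefP}
c_{a,j,N}=\frac1{j!}\,\bbE\big[e^{-2\pi iaS_N/J}H_j(W_N)\big],\qquad
P_{a,b,N}=\sig_N^{b-1}\sum_{j=3b-3}^{3b-1}c_{a,j,N}H_j.
\end{equation}

\begin{theorem}\label{Main}
Assume \eqref{Lower}. The following holds for all $N$ with $\sig_N\ge1$.

(i) The polynomial $P_{a,b,N}$ has degree at most $3b-1$, and its coefficients are bounded by a constant depending only on $K$, $\ve$ and $b$. For all $r\ge1$ and $k\in\bbZ$,
\begin{equation}\label{Expansion}
\bbP(S_N=k)=\sum_{a=0}^{J-1}\sum_{b=1}^r\frac{P_{a,b,N}(k_N)}{\sig_N^b}\,\fg(k_N)\,e^{2\pi iak/J}+O(\sig_N^{-r-1}),
\end{equation}
where the implied constant depends only on $K$, $\ve$ and $r$.

(ii) Let $R=(r+1)J^2/\ve^2$. If $M_N\ge R\ln\sig_N$, then \eqref{Expansion} remains true when the polynomials with $a\ne0$ are replaced by $0$. In particular, if $M_N/\ln\sig_N\to\infty$, then the classical Edgeworth expansion of every order holds.
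\end{theorem}

\begin{remark}
Summing over $a$ puts \eqref{Expansion} in the form
\[
\bbP(S_N=k)=\frac{J\,\fg(k_N)}{\sig_N}\sum_{j=0}^{3r-1}\frac{H_j(k_N)}{j!}\,\bbE\big[H_j(W_N)\mathbf 1_{\{S_N\equiv k\bmod J\}}\big]+O(\sig_N^{-r-1}).
\]
This is the Gram--Charlier series of $S_N$ restricted to the residue class of $k$.
\end{remark}

\subsection{A discussion of the conditions}
In the statement of \cite[Theorem 4(ii)]{DH}, the constant $R$ is said to depend only on $K$ and $r$. This has to be read with the ellipticity constant fixed: the proof in \cite[\S4.2]{DH} gives $R=R(K,C,r)$, as ours does. Appendix \ref{App} shows that for $r\ge2$ the dependence on $C$ cannot be removed.

Condition \eqref{Lower} is strictly weaker than \eqref{Elliptic}. An example is the stationary chain on $[0,1]$ which stays put with probability $1/2$ and otherwise jumps to a uniform point; this chain is not $\psi$-mixing. We do not address the problem, raised in \cite{DH}, of treating general $\phi$-mixing chains, nor the separate results of that paper on conditional expansions.

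\section{Auxiliary results}

In this section all constants depend only on $K$ and $\ve$. We write
\[
\bar Y_n=Y_n-\bbE[Y_n],\quad \bar S_n=S_n-a_n,\quad v_n=\Var(Y_n),\quad V_N=\sum_{n=1}^Nv_n,
\]
with $S_0=a_0=\sig_0=0$. Let $D_n=Y_n-Y_n'$, where $Y_n'$ is an independent copy of $Y_n$. Finally, $\|\theta\|=\dist(\theta,2\pi\bbZ)$ and $t_a=-2\pi a/J$ for $0\le a<J$.

\subsection{Regeneration}
After changing $\Pi_n$ on a $\mu_n$-null set, we may assume that \eqref{Lower} holds for every $x$. Then
\[
\Pi_n(x,\cdot)=\ve\mu_{n+1}+(1-\ve)Q_n(x,\cdot)
\]
for a Markov kernel $Q_n$. Since $\mu_n\Pi_n=\mu_{n+1}$, we also have $\mu_nQ_n=\mu_{n+1}$.

Let $\xi_1=1$, and let $\xi_2,\xi_3,\dots$ be independent, equal to $1$ with probability $\ve$ and to $0$ otherwise. Given $\xi=(\xi_n)$, generate $X_1,X_2,\dots$ successively. If $\xi_n=1$, draw $X_n$ from $\mu_n$, independently of the past. If $\xi_n=0$, draw it from $Q_{n-1}(X_{n-1},\cdot)$. The resulting sequence has the law of the original chain, and we work with this realization.

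Cut the time axis into \emph{blocks} by starting a new block at each $n$ with $\xi_n=1$. The construction and the identity $\mu_nQ_n=\mu_{n+1}$ give the following.
\begin{enumerate}
\item[(R1)] Given $\xi$, each $X_n$ has law $\mu_n$.
\item[(R2)] Given $\xi$, the parts of the chain in different blocks are independent.
\end{enumerate}
Note that $\{n\}$ is a block exactly when $\xi_n\xi_{n+1}=1$, which has probability at least $\ve^2$.

\subsection{Variance estimates}

\begin{lemma}\label{LemVar}
For all $n$ and $N$,
\[
\bbE|\bar Y_n|\le2v_n,\qquad |\sig_n^2-\sig_{n-1}^2|\le\frac{8K}{\ve}\,v_n,\qquad \ve^2V_N\le\sig_N^2\le\frac{8K}{\ve}\,V_N.
\]
\end{lemma}

\begin{proof}
As $D_n$ is an integer, $\bbE|\bar Y_n|\le\bbE|D_n|\le\bbE[D_n^2]=2v_n$. Let $j<n$. By (R1) and (R2), $\bbE[\bar Y_j\bar Y_n|\xi]$ vanishes unless $\xi_{j+1}=\dots=\xi_n=0$, and its modulus is always at most $2K\,\bbE|\bar Y_n|\le4Kv_n$. Hence
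\[
|\sig_n^2-\sig_{n-1}^2|\le v_n+8Kv_n\sum_{j<n}(1-\ve)^{n-j}\le\frac{8K}{\ve}\,v_n.
\]
Summing over $n$ gives the upper bound on $\sig_N^2$. Given $\xi$, the variable $\bar S_N$ is a sum of independent centered contributions of the blocks. Keeping only blocks of length one, we get $\bbE[\bar S_N^2|\xi]\ge\sum_{n\le N}\xi_n\xi_{n+1}v_n$. Taking expectations gives the lower bound.
\end{proof}

\subsection{Decay of the characteristic function}

\begin{lemma}\label{LemDecay}
Let $t=t_a+s$ with $|s|\le\pi/J$, and let $c=\ve^3/(4\pi^2K)$. Then
\[
\big|\bbE[e^{itS_N}]\big|\le e^{-c\sig_N^2s^2},\qquad\text{and, if $a\ne0$,}\qquad
\big|\bbE[e^{itS_N}]\big|\le e^{-\ve^2M_N/J^2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_n=|\bbE[e^{itY_n}]|$. By (R1) and (R2), $|\bbE[e^{itS_N}|\xi]|$ is at most the product of $\varphi_n$ over those $n\le N$ with $\xi_n\xi_{n+1}=1$. The events $\{\xi_n\xi_{n+1}=1\}$ with $n$ of a given parity are independent. Separating even and odd $n$ by the Cauchy--Schwarz inequality, we obtain
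\begin{equation}\label{Product}
\big|\bbE[e^{itS_N}]\big|^2\le\prod_{n=1}^N\big(1-\ve^2(1-\varphi_n^2)\big).
\end{equation}
Since $1-\varphi_n^2=\bbE[1-\cos(tD_n)]\ge2\pi^{-2}\,\bbE\|tD_n\|^2$, it follows that
\begin{equation}\label{Sym}
\big|\bbE[e^{itS_N}]\big|\le\exp\Big(-\frac{\ve^2}{\pi^2}\sum_{n=1}^N\bbE\|tD_n\|^2\Big).
\end{equation}

For an integer $d$ with $0<|d|\le2K$ we have $\|td\|=|d|\dist(t,\frac{2\pi}d\bbZ)$ and $\frac{2\pi}d\bbZ\subset\frac{2\pi}J\bbZ$. The point $t$ is at distance $|s|$ from $t_a$, and at distance at least $\pi/J$ from all other points of $\frac{2\pi}J\bbZ$. Therefore $\|tD_n\|\ge|sD_n|$, so the sum in \eqref{Sym} is at least $2s^2V_N$. The first bound now follows from Lemma \ref{LemVar}.

Let $a\neq0$ and $h=J/\gcd(a,J)\ge2$. If $h\nmid d$, then $t_a\notin\frac{2\pi}d\bbZ$, and so $\|td\|\ge\pi/J$. It remains to check that $\sum_{n\le N}\bbP(h\nmid D_n)\ge M_N$. For $h\le2K$ this holds because
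\[
\bbP(h\mid D_n)=\sum_{m=0}^{h-1}\bbP(Y_n\equiv m\bmod h)^2\le\bbP\big(Y_n\equiv m_n(h)\bmod h\big).
\]
For $h>2K$ we have $\bbP(h\nmid D_n)=\bbP(D_n\ne0)\ge\bbP(2\nmid D_n)$, and we use the case $h=2$.
\end{proof}

\subsection{The key estimate near resonant points}
The only arithmetic input is the inequality
\begin{equation}\label{Cos}
\cos(\theta+u)\le1-\frac{u^2}2+J|u|^3\qquad\text{for }\theta\in\tfrac{2\pi}J\bbZ,\ u\in\bbR.
\end{equation}
Indeed, if $|u|\le\pi/J$, then $\|\theta+u\|\ge|u|$, so the left side is at most $\cos u\le1-u^2/2+|u|^3/6$. If $|u|>\pi/J$, then the right side exceeds $1$.

\begin{proposition}\label{Key}
There are $\delta\in(0,\pi/J]$ and $A>0$ such that \eqref{KeyIntro} holds for all $N$, all $t\in\frac{2\pi}J\bbZ$ and all complex $z$ with $|z|\le\delta$.
\end{proposition}

\begin{proof}
Put $L=12K^3/\ve$ and $\delta=\min(\ve/(4L),\pi/J)<1$. Fix $t$ and $z=x+iy$ as in the statement, and let
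\[
F_n=e^{-z^2\sig_n^2/2}\,\bbE\big[e^{itS_n+z\bar S_n}\big],\qquad F_0=1.
\]

\smallskip
\emph{Step 1: cutting at the last regeneration.} Fix $n\ge1$. For $1\le\ell\le n$ consider the event
\[
\{\xi_{n-\ell+1}=1,\ \xi_{n-\ell+2}=\dots=\xi_n=0\}.
\]
These $n$ events partition the probability space. Denote the probability of the $\ell$-th one by $p_\ell$, so that $p_\ell\le e^{-\ve(\ell-1)}$, and let $\bbE_\ell$ be the expectation conditioned on it. Write
\[
T=S_n-S_{n-\ell},\qquad \bar T=\bar S_n-\bar S_{n-\ell},\qquad \Delta_\ell=\sig_n^2-\sig_{n-\ell}^2.
\]
The event involves only the $\xi_j$ with $j>n-\ell$, and on it the chain starts afresh at time $n-\ell+1$. So under $\bbE_\ell$ the sum $S_{n-\ell}$ keeps its unconditional law and is independent of $T$. Also $\bbE_\ell[\bar T]=0$ by (R1). Consequently
\begin{equation}\label{Renewal}
F_n=\sum_{\ell=1}^np_\ell\,F_{n-\ell}\,g_\ell,\qquad\text{where } g_\ell=e^{-z^2\Delta_\ell/2}\,\bbE_\ell\big[e^{itT+z\bar T}\big].
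\end{equation}
In the same way $\sig_n^2=\sum_\ell p_\ell(\sig_{n-\ell}^2+\bbE_\ell[\bar T^2])$, that is,
\begin{equation}\label{TotalVar}
\sum_{\ell=1}^np_\ell\big(\bbE_\ell[\bar T^2]-\Delta_\ell\big)=0.
\end{equation}

\smallskip
\emph{Step 2: the last block.} Under $\bbE_\ell$, let $(T',\bar T')$ be an independent copy of $(T,\bar T)$, and set
\[
\alpha=x(\bar T+\bar T'),\qquad \beta=(x^2-y^2)\Delta_\ell,\qquad u=y(T-T').
\]
Since $t(T-T')\in\frac{2\pi}J\bbZ$, inequality \eqref{Cos} gives
\[
|g_\ell|^2=\bbE_\ell\big[e^{\alpha-\beta}\cos\big(t(T-T')+u\big)\big]\le\bbE_\ell\Big[e^{\alpha-\beta}\Big(1-\frac{u^2}2+J|u|^3\Big)\Big].
\]
Let $U=|\bar T|+|\bar T'|+|\Delta_\ell|$. Then $|\alpha|,|u|\le|z|U$ and $|\beta|\le|z|^2U$. As $|z|\le1$, Taylor's formula yields
\[
e^{\alpha-\beta}\Big(1-\frac{u^2}2+J|u|^3\Big)=1+\alpha-\beta+\frac{\alpha^2-u^2}2+O\big(|z|^3(U^2+U^3)e^{2|z|U}\big).
\]
We have $\bbE_\ell[\alpha]=0$, $\bbE_\ell[\alpha^2]=2x^2\bbE_\ell[\bar T^2]$ and $\bbE_\ell[u^2]=2y^2\bbE_\ell[\bar T^2]$. Moreover, Lemma \ref{LemVar}, (R1) and the bounds $|\bar Y_j|\le2K$, $v_j\le K^2$ give
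\[
U\le L\ell,\qquad \bbE_\ell[U]\le L\sum_{n-\ell<j\le n}v_j.
\]
In particular $U^2+U^3\le2L^2\ell^2U$ and $2|z|U\le\ve\ell/2$. Hence, for some constant $A_1$,
\begin{equation}\label{Block}
|g_\ell|^2\le1+(x^2-y^2)\big(\bbE_\ell[\bar T^2]-\Delta_\ell\big)+A_1|z|^3\ell^2e^{\ve\ell/2}\sum_{n-\ell<j\le n}v_j.
\end{equation}

\smallskip
\emph{Step 3: induction.} Average \eqref{Block} with the weights $p_\ell$. The middle term disappears by \eqref{TotalVar}, and we are left with
\[
\sum_{\ell=1}^np_\ell|g_\ell|^2\le1+\kappa_n,\qquad
\kappa_n=3A_1|z|^3\sum_{\ell=1}^n\ell^2e^{-\ve\ell/2}\sum_{n-\ell<j\le n}v_j.
\]
By \eqref{Renewal} and Jensen's inequality, $|F_n|^2\le(1+\kappa_n)\max_{j<n}|F_j|^2$. Induction gives $|F_N|^2\le\exp(\kappa_1+\dots+\kappa_N)$. For fixed $\ell$, each $v_j$ occurs in $\kappa_n$ for at most $\ell$ values of $n$. Therefore
\[
\sum_{n=1}^N\kappa_n\le3A_1|z|^3V_N\sum_{\ell\ge1}\ell^3e^{-\ve\ell/2}=O(\sig_N^2|z|^3),
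\]
where the last step uses Lemma \ref{LemVar}.
\end{proof}

\section{Fourier inversion and the proof of Theorem \ref{Main}}

Fix $N$ with $\sig=\sig_N\ge1$, and abbreviate $c_{a,j}=c_{a,j,N}$. Let $\rho=\delta\sig^{1/3}$ and $B=e^{A\delta^3}$, with $\delta$ and $A$ from Proposition \ref{Key}.

\subsection{The coefficients}
By \eqref{DefP} and the definition of $H_j$, the $c_{a,j}$ are the Taylor coefficients of the entire function
\[
G_a(w)=e^{-w^2/2}\,\bbE\big[e^{it_aS_N+wW_N}\big]=\sum_{j\ge0}c_{a,j}w^j.
\]
Proposition \ref{Key} with $z=w/\sig$ shows that $|G_a(w)|\le B$ for $|w|\le\rho$. By Cauchy's estimates,
\begin{equation}\label{Cauchy}
|c_{a,j}|\le B\rho^{-j}=B\delta^{-j}\sig^{-j/3}.
\end{equation}
Thus $\sig^{b-1}|c_{a,j}|\le B\delta^{-j}$ whenever $j\ge3b-3$. This proves the assertions of Theorem \ref{Main}(i) about the polynomials $P_{a,b,N}$.

\subsection{The contribution of one interval}
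The $J$ intervals $|t-t_a|\le\pi/J$ tile an interval of length $2\pi$. Hence
\begin{equation}\label{Inversion}
\bbP(S_N=k)=\sum_{a=0}^{J-1}I_a(k),\qquad I_a(k)=\frac1{2\pi}\int_{|t-t_a|\le\pi/J}e^{-itk}\,\bbE[e^{itS_N}]\,dt.
\end{equation}
Let $\psi_a(u)=e^{-u^2/2}G_a(iu)$ for $|u|\le\pi\sig/J$, and $\psi_a(u)=0$ for other real $u$. The substitution $t=t_a+u/\sig$ gives
\[
I_a(k)=\frac{e^{2\pi iak/J}}{2\pi\sig}\int_\bbR e^{-iuk_N}\psi_a(u)\,du.
\]
By Lemma \ref{LemDecay}, $|\psi_a(u)|\le e^{-cu^2}$, where $c<1/2$. We claim that for every real $u$, with $\lambda=2|u|/\rho$,
\begin{equation}\label{Remainder}
\Big|\psi_a(u)-e^{-u^2/2}\sum_{j=0}^{3r-1}c_{a,j}(iu)^j\Big|\le3B\lambda^{3r}e^{-cu^2}.
\end{equation}
Indeed, $|c_{a,j}(iu)^j|\le B2^{-j}\lambda^j$ by \eqref{Cauchy}. If $\lambda\le1$, then $|u|\le\pi\sig/J$, and the left side is $e^{-u^2/2}$ times the modulus of a tail of the Taylor series. That modulus is at most $B\lambda^{3r}$. If $\lambda>1$, then $|\psi_a(u)|\le\lambda^{3r}e^{-cu^2}$, and the finite sum has modulus at most $2B\lambda^{3r}$. This proves the claim.

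Since $\lambda^{3r}=(2|u|/\delta)^{3r}\sig^{-r}$, the integral of the right side of \eqref{Remainder} is $O(\sig^{-r})$. Using the identity
\[
\frac1{2\pi}\int_\bbR e^{-iux}(iu)^je^{-u^2/2}\,du=(-1)^j\fg^{(j)}(x)=H_j(x)\fg(x),
\]
we conclude that, uniformly in $k$,
\begin{equation}\label{OneInterval}
\begin{split}
I_a(k)&=\frac{e^{2\pi iak/J}}{\sig}\,\fg(k_N)\sum_{j=0}^{3r-1}c_{a,j}H_j(k_N)+O(\sig^{-r-1})\\
&=e^{2\pi iak/J}\,\fg(k_N)\sum_{b=1}^r\frac{P_{a,b,N}(k_N)}{\sig^b}+O(\sig^{-r-1}).
\end{split}
\end{equation}
The implied constant depends only on $K$, $\ve$ and $r$.

\subsection{Proof of Theorem \ref{Main}}
Summing \eqref{OneInterval} over $a$ gives \eqref{Expansion}, which completes part (i). For part (ii), suppose that $M_N\ge(r+1)J^2\ve^{-2}\ln\sig$. The second bound in Lemma \ref{LemDecay} gives $|I_a(k)|\le\sig^{-r-1}$ for all $a\ne0$. So in \eqref{Inversion} only $I_0(k)$ remains, and \eqref{OneInterval} with $a=0$ is the classical expansion. If $M_N/\ln\sig_N\to\infty$, this applies for every $r$ once $N$ is large. \qed

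\appendix

\section{The dependence of \texorpdfstring{$R$}{R} on the ellipticity constant}\label{App}

This appendix is not used in the proof of Theorem \ref{Main}.

\begin{proposition}
For every $R>0$ there is a chain satisfying \eqref{Elliptic}, with $K=1$ and $M_N\ge R\ln\sig_N$ for all large $N$, for which the classical Edgeworth expansion fails for every order $r\ge2$.
\end{proposition}

\begin{proof}
Take $\eta\in(0,1/4)$ with $R\,|\ln(1-2\eta)|<1/4$. Choose disjoint pairs $\{n,n+1\}$ so that the number $L_N$ of pairs contained in $[1,N]$ satisfies $L_N\sim R\ln N$. On each pair let $X_n$ be uniform on $\{0,1\}$. Let $X_{n+1}$ equal $X_n$ with probability $1-\eta$, and $1-X_n$ otherwise. At the remaining times let $X_n$ be uniform on $\{-1,1\}$. The pairs and the remaining variables are mutually independent, and $Y_n=X_n$.

Then \eqref{Elliptic} holds with $C=1/(2\eta)$. Also $\sig_N^2\sim N$ and $M_N\ge L_N$, so $M_N\ge R\ln\sig_N$ for large $N$. If $N$ is large and is not the first element of a pair, then
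\begin{equation}\label{Parity}
\big|\bbE[(-1)^{S_N}]\big|=(1-2\eta)^{L_N}\ge\sig_N^{-1/2}.
\end{equation}

A classical expansion of order $r\ge2$ would imply that $\bbP(S_N=2k)-\bbP(S_N=2k+1)=O(\sig_N^{-2})$ uniformly in $k$. Sum this over $|2k-a_N|\le\sig_N^{4/3}$, and bound the other terms by Chebyshev's inequality. The result is $\bbE[(-1)^{S_N}]=O(\sig_N^{-2/3})$, which contradicts \eqref{Parity}.
\end{proof}

\end{document}
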